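\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rg}{r_{\mathrm g}}
\newcommand{\tS}{t_{\mathrm S}}
\newcommand{\rS}{r_{\mathrm S}}

\begin{document}

\title{Physical black holes with and without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the geometry near a smooth apparent horizon that is present at a finite time of a distant observer. No symmetry and no power-law ansatz are assumed: Schwarzschild time is replaced by polar slicing, which reduces to it in spherical symmetry. The null energy condition fails arbitrarily close to every point at which a slice first becomes marginally trapped. Unless the outgoing expansion vanishes there to infinite order, the locally averaged null energy is negative and scales as the $k$th power of the averaged expansion, where $k=1-1/m$ and $m$ is a positive integer. Every $m$ occurs. This extends and corrects the known spherically symmetric classification, which contains only $k=0$ and $k=1$. The class $k=0$ is stable under nonspherical perturbations, whereas the dynamical $k=1$ solution has a conformal infinity in place of a horizon. A generic spherical black hole forms with $k=1/2$ and positive surface gravity. Later accretion is possible, and appears to the distant observer as a jump of the horizon radius.
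\end{abstract}

\noindent\textit{Keywords:} black holes; semiclassical gravity; apparent horizons; energy conditions; polar slicing; surface gravity.

\section{Introduction}\label{sec:intro}

Observations leave little doubt that dark ultra-compact objects exist, but they have not yet shown that light is trapped inside them \cite{cp}. An event horizon cannot be detected by any measurement of finite duration \cite{visser}. A physical black hole (PBH) is therefore defined as a trapped region that meets two requirements: its apparent horizon is regular, and it forms at a finite time according to a distant observer, Bob \cite{review}.

In spherical symmetry these requirements were developed into a classification in Refs.~\cite{bmmt,t20,mt21}, which Murk and Terno present in Ref.~\cite{source}. Let $r$ be the areal radius and $f=\partial_\mu r\,\partial^\mu r$. Suitable components of the energy-momentum tensor (EMT) are assumed to scale as $f^k$ near the horizon. The conclusion is that only $k=0$ and $k=1$ are admissible, and that both violate the null energy condition (NEC). A PBH would then be born as a $k=1$ solution with zero surface gravity, continue as a $k=0$ solution, and never grow. The same two classes underlie later work \cite{dsst,t25}, where the list is regarded as complete.

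Beyond spherical symmetry we know of no such classification, although particular rotating metrics have been analyzed \cite{kv}. Two general results are related. A trapped surface in an asymptotically predictable spacetime can be seen from null infinity only if the NEC fails somewhere \cite{he}. The NEC also fails at or near a wormhole throat, where a null congruence is assumed to flare out \cite{hv}. Neither result starts from the finite-time requirement.

Here we remove both the symmetry and the power-law ansatz. We prove that the NEC fails arbitrarily close to the horizon, and that at all points of finite order the admissible exponents are exactly
\begin{equation}\label{spectrum}
 k=1-\frac1m=0,\ \frac12,\ \frac23,\ \frac34,\ \dots
\end{equation}
The precise statements are in Secs.~\ref{sec:nec} and \ref{sec:exp}. The list differs from the accepted one even in spherical symmetry. It contains infinitely many values that were thought to be excluded, and it does not contain $k=1$. In Sec.~\ref{sec:impl} we show how this changes the description of formation and accretion.

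We work with a classical four-dimensional metric that obeys $G_{\mu\nu}=8\pi T_{\mu\nu}$, where $T_{\mu\nu}$ is the expectation value of the total EMT. As in Ref.~\cite{source}, the fields and their state are unspecified, so a solution means a metric together with the EMT that it requires. Regularity means that the metric is smooth across the horizon. This is the regularity that Ref.~\cite{source} uses in advanced null coordinates. It is stronger than finiteness of the curvature scalars, which alone gives no discrete classification (Sec.~\ref{sec:frac}). The results for white holes follow by time reversal.

\section{Near-horizon solutions}\label{sec:sol}

We first express the finite-time requirement geometrically. In Schwarzschild and in advanced null coordinates a spherically symmetric metric reads
\begin{align}
 ds^2&=-e^{2h}f\,dt^2+f^{-1}dr^2+r^2d\Omega_2 \nonumber\\
     &=-e^{2h_+}f\,dv^2+2e^{h_+}dv\,dr+r^2d\Omega_2 ,\qquad f=1-C/r , \label{metric}
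\end{align}
where $C/2$ is the Misner--Sharp mass. The functions $f(v,r)$ and $h_+(v,r)$ are smooth. Bob is at $r=r_{\mathrm B}$, and $f>0$ for $r\geqslant r_{\mathrm B}$. Since $\nabla t\cdot\nabla r=0$, the slices of constant $t$ are generated by \cite{av,bs}
\begin{equation}\label{flow}
 \nabla r=e^{-h_+}\partial_v+f\,\partial_r ,\qquad\text{that is,}\qquad \frac{dr}{dv}=e^{h_+}f .
\end{equation}
This vector field is smooth and nonzero at the horizon $f=0$. A sphere has a finite time $t$ if the integral curve through it reaches Bob, whose clock then fixes the value of $t$. The Schwarzschild radius $\rg(t)$ is the radius of the first zero of $f$ that is met when this curve is followed inward from Bob.

Solutions of Eq.~\eqref{flow} depend smoothly on their initial radius, with a positive derivative, and they cross Bob's worldline transversally. Hence $t(v,r)$ is smooth on the open set where it is finite, and $\partial_rt<0$ there. With $N=-1/\partial_rt$ we have
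\begin{equation}\label{N}
 N\,dt=e^{h_+}f\,dv-dr ,\qquad N>0 .
\end{equation}
Outside the horizon $N=e^hf$.

The vector $2\nabla r/r$ has a meaning without symmetry. Let a closed spacelike two-surface have future-directed outgoing and ingoing null normals $\ell$ and $n$, with $\ell\cdot n=-1$, and let $\vartheta$ and $\vartheta_n$ be their expansions. Its outward mean curvature vector is
\begin{equation}
 H=-\vartheta_n\,\ell-\vartheta\,n ,\qquad H\cdot H=-2\vartheta\vartheta_n ,
\end{equation}
and $H=2\nabla r/r$ for a symmetry sphere. We call a smooth family of such surfaces $S_\lambda$ a \emph{polar slice} if its normal velocity $V$ is a positive multiple of $H$. Where the slice is spacelike, the trace of its extrinsic curvature over the leaves $S_\lambda$ then vanishes. This is the slicing condition of Bardeen and Piran \cite{bp}. It holds for Schwarzschild time in every spherically symmetric spacetime, and for Boyer--Lindquist time outside a Kerr black hole. Some slicing condition is unavoidable, since the Schwarzschild horizon is present at finite Painlev\'e--Gullstrand time with no matter at all.

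We say that a PBH is present at a finite time if a polar slice with $\vartheta_n<0$ joins an untrapped leaf through Bob's position to a trapped or marginally trapped leaf. Going inward, there is then a first leaf on which $\vartheta$ has a zero. We label it by $\lambda=0$, so that
\begin{equation}\label{hyp}
 \vartheta_n<0\ \text{ for }\lambda\geqslant0,\qquad
 \vartheta>0\ \text{ for }\lambda>0,\qquad
 \vartheta(P)=0\ \text{ for some }P\in S_0 .
\end{equation}
We call $P$ a \emph{marginal point}. Our arguments use only the polar condition and Eq.~\eqref{hyp}. They cover a slice that ends on an apparent horizon, where every point of $S_0$ is marginal, as well as a slice on which $\vartheta$ first vanishes at a single point.

We transport coordinates $y^I$, $I=1,2$, from leaf to leaf along $V$, and normalize $\ell$ so that
\begin{equation}\label{V}
 V=\partial_\lambda=\ell-b\,n ,\qquad b=\alpha\vartheta ,\qquad \alpha=-1/\vartheta_n>0 .
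\end{equation}
The relevant energy is
\begin{equation}\label{tau}
 \tau=T_{\mu\nu}\ell^\mu\ell^\nu+\frac{1}{8\pi}\sigma_{IJ}\sigma^{IJ} ,
\end{equation}
where $\sigma_{IJ}$ is the shear of $\ell$. The second term is nonnegative and represents gravitational radiation.

For any normal deformation $V=\ell-bn$ of a spacelike surface, the variation of the expansion is \cite{bf,ams}
\begin{equation}\label{var}
 \partial_\lambda\vartheta=-8\pi\tau+\big(\varkappa-\tfrac12\vartheta\big)\vartheta-\Delta b+2\omega^ID_Ib+q\,b .
\end{equation}
Here $D_I$ and $\Delta$ are the covariant derivative and the Laplacian of the leaf, $\varkappa=-n\cdot\nabla_V\ell$, and $\omega_I=-n\cdot\nabla_I\ell$. With $R_S$ the scalar curvature of the leaf,
\[
 q=\tfrac12R_S-G_{\mu\nu}\ell^\mu n^\nu+\vartheta\vartheta_n+D_I\omega^I-\omega_I\omega^I .
\]
We need only the smoothness of these coefficients. Substituting $b=\alpha\vartheta$ gives
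\begin{equation}\label{master}
 -8\pi\tau=\partial_\lambda\vartheta+\alpha\Delta\vartheta+Y^ID_I\vartheta+c\,\vartheta ,
\end{equation}
where $Y^I$ and $c$ are smooth up to and including $\lambda=0$. Thus $\vartheta$ obeys a heat equation in the inward direction, and $8\pi\tau$ is its source.

\subsection{Null energy condition}\label{sec:nec}

Suppose that $8\pi\tau\geqslant-L\vartheta$, for some constant $L$, on a set $0\leqslant\lambda\leqslant\lambda_1$, $y\in U$, where $U$ is a small disc around $P$. In terms of $\eta=\lambda_1-\lambda$, Eq.~\eqref{master} gives
\begin{equation}
 \partial_\eta\vartheta\geqslant\alpha\Delta\vartheta+Y^ID_I\vartheta+(c-L)\vartheta .
\end{equation}
The strong maximum principle \cite{pw} states that a nonnegative solution of a uniformly parabolic inequality of this form, with bounded coefficients, vanishes on all of $(0,\lambda_1]\times U$ if it vanishes at an interior point of $U$ at $\eta=\lambda_1$. Since $\vartheta(P)=0$, this contradicts $\vartheta>0$ for $\lambda>0$. The mechanism is the one that preserves mean convexity under mean curvature flow \cite{hu84}; a related flow is used to locate marginal surfaces in Ref.~\cite{rs}.

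As $T_{\mu\nu}\ell^\mu\ell^\nu\leqslant\tau$, we have proved the following.

\medskip\noindent
\emph{In every neighborhood of every marginal point, the ratios $\tau/\vartheta$ and $T_{\mu\nu}\ell^\mu\ell^\nu/\vartheta$ are unbounded below on $\lambda>0$. In particular, the NEC is violated arbitrarily close to that point.}
\medskip

An observer at rest in the slice has four-velocity $(\ell+bn)/\sqrt{2b}$ and radial unit vector $(\ell-bn)/\sqrt{2b}$. The energy density $\rho$ and the radial pressure $p$ in this frame both equal $T_{\mu\nu}\ell^\mu\ell^\nu/(2\alpha\vartheta)+\cO(1)$. They are therefore unbounded below. Solutions with $k\geqslant1$ have bounded $\rho$ and $p$, so they are excluded, with or without symmetry.

\subsection{Admissible exponents}\label{sec:exp}

Choose the coordinates $y$ so that $P$ is at $y=0$ and the metric of $S_0$ equals $\delta_{IJ}$ there. Put $\alpha_0=\alpha(P)$ and $\Delta_0=\delta^{IJ}\partial_I\partial_J$. Because $\tau$ can change sign across a leaf, we average it near $P$. We use a Gaussian weight, as in Huisken's monotonicity formula \cite{hu90}:
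\begin{equation}\label{avg}
 \langle X\rangle(\lambda)=\int_{|y|<y_0}X(\lambda,y)\,\Gamma(\lambda,y)\,d^2y ,\qquad
 \Gamma=\frac{e^{-|y|^2/4\alpha_0\lambda}}{4\pi\alpha_0\lambda} ,
\end{equation}
where $y_0>0$ is small and fixed. The weight satisfies $\partial_\lambda\Gamma=\alpha_0\Delta_0\Gamma$.

If the Taylor series of $\vartheta$ at $P$ vanishes identically, then by Eq.~\eqref{master} so does that of $\tau$, and we say that $P$ has order $m=\infty$. By Eq.~\eqref{hyp}, this cannot happen if the metric and the slice are analytic.

Otherwise, assign degree two to $\lambda$ and degree one to each $y^I$. Let $Q$ be the part of lowest degree $d\geqslant1$ in the Taylor series of $\vartheta$. For $\lambda\geqslant0$,
\begin{equation}
 Q(\lambda,y)=\lim_{\epsilon\to0^+}\epsilon^{-d}\,\vartheta(\epsilon^2\lambda,\epsilon y)\geqslant0 ,\qquad
 Q(\lambda,-y)=(-1)^dQ(\lambda,y).
\end{equation}
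An odd $d$ would force $Q\equiv0$. Hence $d=2m$ for a positive integer $m$, which we call the order of $P$. It is unchanged by smooth relabelings of the leaves or of their points, and by rescalings of $\ell$.

In Eq.~\eqref{master}, the part $\partial_\lambda+\alpha_0\Delta_0$ of the operator lowers the degree by two. All remaining terms lower it by at most one. Taylor's theorem therefore gives
\begin{align}
 \vartheta&=Q+Q_1+\cO\big((\lambda+|y|^2)^{m+1}\big),\label{tay1}\\
 -8\pi\tau&=(\partial_\lambda+\alpha_0\Delta_0)Q+Q_2+\cO\big((\lambda+|y|^2)^{m}\big).\label{tay2}
\end{align}
The polynomials $Q_1$ and $Q_2$ are homogeneous of degrees $2m+1$ and $2m-1$. They are odd in $y$, so their averages vanish. The remainders have averages $\cO(\lambda^{m+1})$ and $\cO(\lambda^m)$. For the leading terms we may extend the integral in Eq.~\eqref{avg} to $\mathbb R^2$ at an exponentially small cost. By scaling,
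\begin{equation}
 \int_{\mathbb R^2}Q\,\Gamma\,d^2y=A\lambda^m ,
\end{equation}
and $A>0$ because $Q(1,y)$ is nonnegative and not identically zero. Differentiating in $\lambda$ and integrating by parts, we find
\begin{equation}
 \int_{\mathbb R^2}\big[(\partial_\lambda+\alpha_0\Delta_0)Q\big]\,\Gamma\,d^2y=mA\lambda^{m-1} .
\end{equation}
This yields the classification.

\medskip\noindent
\emph{At a marginal point, either $\vartheta$ and $\tau$ vanish to infinite order, or there are an integer $m\geqslant1$ and a constant $A>0$ such that $\langle\vartheta\rangle=A\lambda^m\big(1+\cO(\lambda)\big)$ and}
\begin{equation}\label{class}
 \langle\tau\rangle=-\frac{mA^{1/m}}{8\pi}\,\langle\vartheta\rangle^{k}\,\big(1+\cO(\lambda)\big),\qquad k=1-\frac1m .
\end{equation}

The exponent also governs the mass function. Let $4\pi r^2$ be the area of $S_\lambda$, and define $f$ by the first equation below. For leaves of spherical topology $f=1-C/r$, where $C/2$ is the Hawking mass \cite{h68}. The area element $dS$ changes at the relative rate $V\cdot H=2\vartheta$, so
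\begin{equation}\label{hawk}
 f=\frac1{16\pi}\oint H\cdot H\,dS=\frac1{8\pi}\oint\frac{\vartheta}{\alpha}\,dS ,\qquad
 \frac{dr}{d\lambda}=\frac1{4\pi r}\oint\vartheta\,dS .
\end{equation}
Suppose that all of $S_0$ is marginal and that the smallest order $m$ on it is finite. Then $\vartheta=A(y)\lambda^m+\cO(\lambda^{m+1})$, with $A(y)\geqslant0$ not identically zero. Put $\rg=r(0)$ and $x=r-\rg$. Equation~\eqref{hawk} gives $f\propto\lambda^m$ and $x\propto\lambda^{m+1}$, with positive coefficients and relative errors $\cO(\lambda)$. Therefore
\begin{equation}\label{mass}
 C=\rg-w\,x^{m/(m+1)}+\cO(x),\qquad w>0 .
\end{equation}

In spherical symmetry no averaging is needed. We take $V=\nabla r$, so that
\[
 \ell=e^{-h_+}\partial_v+\tfrac12f\partial_r ,\qquad n=-\partial_r ,\qquad \vartheta=f/r ,\qquad \vartheta_n=-2/r .
\]
Since $e^{-h}\partial_t=\ell+\frac12fn$ and $\nabla r=\ell-\frac12fn$, each of the effective EMT components $\tau_t=e^{-2h}T_{tt}$, $\tau_t{}^r=e^{-h}T_t{}^r$ and $\tau^r=T^{rr}$ of Ref.~\cite{source} equals $\tau+\cO(f)$. With a dot for $d/d\lambda$, Eqs.~\eqref{flow} and \eqref{master} reduce to
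\begin{equation}\label{sph}
 \dot r=f ,\qquad \dot f=-8\pi r\tau+\cO(f).
\end{equation}
If $f=a\lambda^m+\cO(\lambda^{m+1})$ with $a>0$, all three components have the leading term $-\Upsilon^2f^k$, where $\Upsilon^2=ma^{1/m}/(8\pi\rg)$. Our $k$ is thus the exponent of Ref.~\cite{source}. From $x=a\lambda^{m+1}/(m+1)+\cO(\lambda^{m+2})$ and $e^h=N/f$ we obtain
\begin{align}
 C&=\rg-\rg\big[8\pi(2-k)\rg\Upsilon^2x\big]^{1/(2-k)}+\cO(x),\label{Ck}\\
 h&=-\frac1{2-k}\ln\frac x\xi+\cO\big(x^{1/(m+1)}\big),\label{hk}
\end{align}
where $\xi>0$ is fixed by the value of $N$ at the horizon.

Spherical horizons of infinite order add no further exponents. Indeed, suppose that one of the three components is asymptotic to a nonzero multiple of $f^k$, for some real $k$. By Sec.~\ref{sec:nec}, $k<1$ and the multiple is negative. Equation~\eqref{sph} then shows that $d(f^{1-k})/d\lambda$ has a positive limit, so $f$ has the finite order $1/(1-k)$.

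The order can be read off without solving Eq.~\eqref{flow}. Along the slice, $f(v,r)$ differs from $f(v,\rg)$ by $\cO(x)$, and $x$ vanishes to one order more than $f$. Hence \emph{$m$ is the order of the zero of $v\mapsto f(v,\rg)$ at the horizon.}

\subsection{Generic solution ($k=0$)}\label{sec:generic}

By Eqs.~\eqref{tay2} and \eqref{class}, $\tau(P)\leqslant0$ at every marginal point, and the inequality is strict exactly when $m=1$. In this class the negative null energy of matter outweighs the gravitational radiation,
\begin{equation}
 8\pi T_{\mu\nu}\ell^\mu\ell^\nu<-\sigma_{IJ}\sigma^{IJ}\qquad\text{at }P .
\end{equation}
Equations~\eqref{Ck} and \eqref{hk} reproduce the $k=0$ solution of Refs.~\cite{bmmt,source}. Equation~\eqref{mass} extends its square-root mass law to distorted and rotating horizons.

We now show that this class persists when the symmetry is broken. Take a spherically symmetric metric $g$ and a slice with $m=1$. Continue the slice slightly past the horizon, so that $f<0$ on its innermost leaf. Let $\tilde g$ be a smooth metric, with no symmetry, that is $C^\infty$-close to $g$ near this compact piece of the slice.

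We seek the leaves for $\tilde g$ as graphs $r=\psi(v,y)$ in the hypersurfaces $v=\mathrm{const}$, starting from Bob's sphere. A normal vector is parallel to $H$ exactly when it is orthogonal to $H^*=\vartheta n-\vartheta_n\ell$. The polar condition is thus
\begin{equation}\label{graph}
 \partial_v\psi=-\frac{\tilde g(\partial_v,H^*)}{\tilde g(\partial_r,H^*)} .
\end{equation}
On the unperturbed slice the denominator equals $2/r$. Nearby, the right-hand side is therefore a smooth function of $v$, $y$, and of $\psi$ and its first two angular derivatives.

For the metric $g$, a change $\delta\psi$ displaces a leaf by $-\delta\psi\,n$. Second derivatives of $\delta\psi$ then enter only through $\vartheta$, whose variation has the principal part $-\Delta\,\delta\psi$, as in Eq.~\eqref{var}. The linearization of Eq.~\eqref{graph} is
\[
 \partial_v\,\delta\psi=-e^{h_+}\alpha\,\Delta\,\delta\psi+\text{lower-order terms},
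\]
which is uniformly parabolic in the direction of decreasing $v$. On a closed surface and a finite interval, such an initial value problem defines an isomorphism between parabolic H\"older spaces \cite{lieb}. The implicit function theorem then gives a solution of Eq.~\eqref{graph} on the whole interval. It is smooth by parabolic regularity. Together with its $v$-derivative and its first two angular derivatives, it is uniformly close to the unperturbed solution.

Consequently $\vartheta$, $\vartheta_n$ and $\tau$ change only slightly, and $V$ remains a positive multiple of $H$. The innermost leaf is still trapped. The first zeros of $\vartheta$ lie near the unperturbed horizon, where $\tau<0$. Hence \emph{every sufficiently small perturbation of a spherical $k=0$ solution contains a PBH at a finite time, on a slice whose marginal points all have $k=0$.} In particular, our hypotheses hold for an open set of metrics.

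\subsection{Fractional solutions ($0<k<1$)}\label{sec:frac}

To realize the remaining classes, consider metrics of the Bondi--Sachs form
\begin{equation}\label{ex}
 ds^2=e^{h_+}\big(-F\,dv^2+2\,dv\,dr\big)+r^2\gamma_{IJ}\big(dy^I+U^Idv\big)\big(dy^J+U^Jdv\big),
\end{equation}
with $F=F(v,r)$. The smooth fields $h_+$, $\gamma_{IJ}$ and $U^I$ may depend on all four coordinates. We require only that $\gamma_{IJ}$ has the area element of the unit sphere and that $U^I$ is divergence-free on each sphere.

The vector $Z=\partial_v-U^I\partial_I$ is normal to the spheres of constant $v$ and $r$, and it preserves their area element. The null normals and their expansions are
\begin{equation}
 \ell=Z+\tfrac12F\partial_r ,\qquad n=-e^{-h_+}\partial_r ,\qquad \vartheta=F/r ,\qquad \vartheta_n=-2e^{-h_+}/r .
\end{equation}
Equation~\eqref{V} gives $V=Z+F\partial_r$. Every solution of $dr/dv=F$ therefore defines a polar slice, with $\lambda=v$.

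For positive integers $i$ and $j$, let
\begin{equation}\label{F}
 F=\Big(1-\frac{r_+(v)}{r}\Big)^{j},\qquad r_+(v)=r_0-\beta v^{i}\quad\text{near }v=0 ,
\end{equation}
where $\beta>0$, and $r_+$ is positive and decreasing for all $v>0$. Since $F(v,r_0)>0$ for $v>0$, the solution with $r(0)=r_0$ satisfies $r\geqslant r_0$ for $v\geqslant0$. Along it $F\geqslant(1-r_+(v)/r_0)^j$. The slice thus stays untrapped for $v>0$ and reaches Bob at a finite $v$. The argument at the end of Sec.~\ref{sec:exp} applies to $F$ and gives $m=ij$ at every point of $S_0$. Replacing $v^i$ by $e^{-1/v^2}$ gives $m=\infty$. Hence \emph{every class in Eq.~\eqref{spectrum} occurs, both in spherical symmetry and in the presence of shear and rotation.}

The spherical members with $h_+=0$ allow a direct check, since for them $\tau=-\partial_vf/(8\pi r)$. For $i=1$ and $j=m$, outside the horizon,
\begin{equation}
 \tau=\frac{m\,r_+'(v)}{8\pi r^2}\,f^{1-1/m} .
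\end{equation}
For example, $m=3$ describes a smooth evaporating black hole that has $k=2/3$ for as long as $r_+'<0$.

The leading terms of Eqs.~\eqref{Ck} and \eqref{hk} were found formally for all $k<1$ by Terno \cite{t20}. He discarded $0<k<1$ because the derivative of $\Upsilon^2(t)f^k$ along an ingoing light ray appears to diverge. That step requires $f$ to have a simple zero in $r$, and it requires neighboring slices to have the same exponent. For $i=1$ and $j=m>1$ the first condition fails, and $f^k=(1-r_+/r)^{m-1}$ is smooth. For $j=1$ and $i=m>1$ the second fails, since the slices immediately afterward have $k=0$.

The same examples show why smoothness is needed. For $j=1$, the spherical metric with $h_+=0$ is the Vaidya metric. Its Ricci scalar and $R_{\mu\nu}R^{\mu\nu}$ vanish, and its Kretschmann scalar is $12r_+^2/r^6$. These stay bounded for $r_+=r_0-\beta|v|^i$ with any real $i>0$, while along the slice $\tau$ is asymptotic to a negative multiple of $f^{1-1/i}$. Finiteness of the scalars alone therefore admits every $k<1$.

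\subsection{Extreme solution ($k=1$)}\label{sec:extreme}

The evaporating $k=1$ solution of Refs.~\cite{mt21,source} is
\begin{equation}\label{k1}
 C=r-c_{32}x^{3/2}+\cO(x^2),\qquad h=-\frac32\ln\frac x\xi+\cO(\sqrt x),\qquad \rg'=-\frac{c_{32}\xi^{3/2}}{\rg},
\end{equation}
where $c_{32}(t)>0$, $x=r-\rg(t)$, and the expansions proceed in powers of $z=\sqrt x$. Its density and pressure are finite. By Sec.~\ref{sec:nec}, the surface $x=0$ cannot be a smooth horizon. We now identify this surface.

We read the expansions as smooth functions of $(t,z)$. Equation~\eqref{k1} then says that
\[
 f=z^3\phi(t,z),\qquad N=e^hf=-\rg'+z\,\nu(t,z),
\]
with $\phi>0$ and $\nu$ smooth. The radial part of the metric is $g_2=f^{-1}(dr+N\,dt)(dr-N\,dt)$. Substituting $dr=\rg'\,dt+2z\,dz$ gives
\begin{equation}\label{conf}
 g_2=\frac{\bar g}{z^2},\qquad
 \bar g=\frac1\phi\,\big(2\,dz+\nu\,dt\big)\big((2\rg'-z\nu)\,dt+2z\,dz\big).
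\end{equation}
The two one-forms in $\bar g$ are independent at $z=0$, because $\rg'\neq0$. Thus $\bar g$ is a smooth Lorentzian metric there.

Radial light rays are null geodesics of both $g_2$ and $\bar g$, and their affine parameters are related by $d\zeta=d\bar\zeta/z^2$. A ray that approaches $z=0$ at a finite $t$ does so at a finite value $\bar\zeta_0$, with $z\leqslant\mathrm{const}\,|\bar\zeta-\bar\zeta_0|$. Hence $\zeta$ diverges. \emph{The Schwarzschild sphere of the dynamical $k=1$ solution is a conformal infinity of the radial geometry, and no radial light ray reaches it at a finite affine parameter.} For the $k=0$ solution one has $f=z\phi$ instead. The same computation then gives $g_2=\bar g$, which is regular.

\section{Implications}\label{sec:impl}

Equation~\eqref{N} shows that on every differentiable branch of a spherical horizon
\begin{equation}\label{shrink}
 \rg'(t)=-N<0 ,
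\end{equation}
whatever its class. This property does not depend on the symmetry. Suppose that the polar slices are level sets of a smooth function $t$ with $dt(n)>0$, and that they end on a smooth family of entirely marginal leaves. On these leaves $V=\ell$, so $dt(\ell)=0$. The normal velocity of the family with respect to $t$ is then $n/dt(n)$ plus a multiple of $\ell$. Its area element changes at the relative rate $\vartheta_n/dt(n)$, which is negative at every point.

This law does not say how a branch begins. We study that question in spherical symmetry.

\subsection{Black hole formation}\label{sec:form}

Let $P$ be the horizon sphere at the formation time $\tS$, and let $\rS$ be its radius. Near $P$ we use $(t,\lambda)$ as coordinates, with $\partial_\lambda=\nabla r$. Since $f>0$ for $t<\tS$, we have $f(\tS,\lambda)\geqslant0$ on both sides of $P$. \emph{The order at formation is therefore even or infinite}, and in particular $\partial_vf=0$ at $P$.

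The Kodama--Hayward surface gravity \cite{hay} of a horizon sphere is $\kappa=\frac12\partial_rf$, with the derivative taken at fixed $v$. By Eq.~\eqref{N}, the vector $\partial_t$ at fixed $\lambda$ equals $Nn$ plus a multiple of $\partial_\lambda$. Since $\dot f=0$ at $P$, we find
\begin{equation}\label{ft}
 \partial_tf=-2\kappa N\qquad\text{at }P .
\end{equation}
The left-hand side cannot be positive. Thus $\kappa\geqslant0$, with equality only if the full gradient of $f$ vanishes.

Next we determine the generic case. On a compact region of the $(v,r)$ plane, consider the property
\begin{equation}\label{gen}
 f=\partial_vf=0\quad\Longrightarrow\quad\partial_v^2f\;\partial_rf\neq0 .
\end{equation}
By compactness it is preserved under $C^2$-small changes of $f$. To see that it is dense, replace $f$ by $f+\epsilon_0+\epsilon_1v$ near the region, cutting off the change farther away. The new function and its $v$-derivative vanish together precisely where
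\[
 (\epsilon_1,\epsilon_0)=\big(-\partial_vf,\ v\,\partial_vf-f\big).
\]
As a map of $(v,r)$, the right-hand side has the Jacobian determinant $\partial_v^2f\,\partial_rf$, and neither factor is affected by the replacement. By Sard's theorem almost every $(\epsilon_1,\epsilon_0)$ is a regular value, and then Eq.~\eqref{gen} holds. Hence \emph{for an open and dense set of spherically symmetric metrics, a PBH forms with $m=2$ and $\kappa>0$.} At that instant
\begin{equation}
 k=\tfrac12 ,\qquad C=\rS-w\,x^{2/3}+\cO(x),\qquad h=-\tfrac23\ln(x/\xi)+\cO(x^{1/3}).
\end{equation}

The transition to $k=0$ has a universal form near any horizon sphere with $m=2$ and $\kappa>0$. Write $\ddot f(P)=2a>0$. By the implicit function theorem we can choose the origin of $\lambda$ on each nearby slice so that $\dot f(t,0)=0$. Then $f(t,\lambda)-f(t,0)$ is $\lambda^2$ times a smooth positive function that equals $a$ at $P$.

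Put $\delta=t-\tS$ and $\mu=2\kappa N\delta$, with $\kappa$ and $N$ evaluated at $P$. Equations~\eqref{ft} and \eqref{N} give $f(t,0)=-\mu+\cO(\delta^2)$ and $r(t,0)=\rS-N\delta+\cO(\delta^2)$. Using $\dot r=f$, we obtain for $\lambda=\cO(|\delta|^{1/2})$
\begin{align}
 f&=a\lambda^2-\mu+\cO(|\delta|^{3/2}),\label{cuspf}\\
 r&=\rS-N\delta+\tfrac13a\lambda^3-\mu\lambda+\cO(\delta^2).\label{cuspr}
\end{align}
The map from the spacetime to the $(t,r)$ plane thus has a cusp in the sense of Whitney \cite{wh}.

For $\delta<0$ there is no horizon near $P$. For $\delta>0$ there are two horizon spheres, at $\lambda_\pm=\pm\sqrt{\mu/a}+\cO(\delta)$. Coming from Bob one meets $\lambda_+$ first, and it has $m=1$. Equations~\eqref{cuspr} and \eqref{sph} give
\begin{align}
 \rg(t)&=\rS-N\delta-\frac{2}{3\sqrt a}\,(2\kappa N\delta)^{3/2}+\cO(\delta^2),\\
 \Upsilon^2(t)&=\frac{\sqrt{2a\kappa N\delta}}{4\pi\rS}+\cO(\delta).
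\end{align}
The horizon therefore appears with a nonzero radius and a nonzero rate of contraction, and the amplitude $\Upsilon$ of the $k=0$ solution grows as $(t-\tS)^{1/4}$.

The vanishing surface gravity in Ref.~\cite{source} comes from identifying the first marginal sphere in $v$ with the first one in $t$. The former has $\partial_rf=0$ and the latter has $\partial_vf=0$, so by Eq.~\eqref{gen} they are generically different. Near $P$ the horizon is a graph $r_+(v)$, with $r_+'=0$ and $r_+''=-\partial_v^2f/(2\kappa)<0$ at $P$. In Bob's time, a generic PBH is born at a local maximum of $r_+(v)$. The Vaidya metric of Eq.~\eqref{F} with $i=2$ and $j=1$ is an example. Its surface gravity at formation already has the Schwarzschild value $1/(2\rS)$.

\subsection{Accretion}\label{sec:acc}

At the second sphere $\lambda_-$ we have $\dot f<0$. There $\tau>0$ and $r_+'(v)>0$, so this part of the horizon absorbs positive energy and grows. It has a finite time $t$, but on each slice it lies behind $\lambda_+$, outside the exterior Schwarzschild chart. It obeys Eq.~\eqref{shrink} because $t$ decreases along it as $v$ increases. The need for several Schwarzschild patches is familiar from explicit Vaidya solutions \cite{bde,dsst}.

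Growth of this kind can also raise $\rg(t)$ after a horizon has formed. Take a Vaidya metric with a smooth profile $0<r_+(v)<r_{\mathrm B}$. Let $r_+$ have a nondegenerate maximum at $v_1$, and let it decrease until the slice that starts there has reached Bob. Let it then rise to a higher nondegenerate maximum at $v_2$ and decrease afterward. By the argument following Eq.~\eqref{F}, the slices that start at the two maxima stay untrapped and reach Bob, at times $t_1<t_2$. Thus
\begin{equation}
 \rg(t_2)=r_+(v_2)>r_+(v_1)=\rg(t_1).
\end{equation}

A horizon is present at all intermediate times. Slices do not cross, so a slice with $t>t_1$ that could be followed inward as far as $v=v_1$ would have $r<r_+(v_1)$ there. It must meet $f=0$ before that.

Finally, the expansion of Sec.~\ref{sec:form} applies at the second maximum. Slices just before $t_2$ pass through a fixed neighborhood of it with $f>0$. Since $\dot r=f$, they end at radii that are smaller than $r_+(v_2)$ by at least a fixed amount. \emph{The Schwarzschild radius jumps upward at $t_2$, although the spacetime is smooth.} Equation~\eqref{shrink} therefore does not forbid accretion.

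\section{Discussion}\label{sec:disc}

Two central findings of Ref.~\cite{source} survive the removal of spherical symmetry. A smooth horizon that is present at a finite time requires a violation of the NEC in its immediate vicinity, and the $k=0$ solution is its stable form. The rest of the classification changes. The classes of finite order form the sequence $k=1-1/m$, and the value $k=1$ is not attained. In spherical symmetry, generic formation is described by $k=1/2$. The two defining requirements of a PBH thus force neither a vanishing initial surface gravity nor an end to accretion.

These conclusions have a definite scope. Outside spherical symmetry, polar slicing is our definition of Bob's time, and we assume that the slice is smooth up to its first marginal point. Section~\ref{sec:generic} shows that this holds for an open set of metrics, but we have not proved that such slices exist in every collapse. The formation law was derived only in spherical symmetry. We have also not examined the spectrum of the emitted radiation or the other definitions of surface gravity, for which see Ref.~\cite{t25}.

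As in the earlier classification, the argument determines which EMTs are compatible with the geometry. It does not construct a quantum state that produces them. Equations~\eqref{cuspf} and \eqref{cuspr} do make that task more definite. Near a generic formation event the EMT is smooth, and the null energy flux through the horizon passes through a simple zero, from positive to negative. Such a change of sign is what one expects when evaporation overtakes accretion. Deriving it from a renormalized EMT with backreaction is the natural next step.

\begin{thebibliography}{99}
\bibitem{cp} V.~Cardoso and P.~Pani, Living Rev.\ Relativ.\ \textbf{22}, 4 (2019).
\bibitem{visser} M.~Visser, Phys.\ Rev.\ D \textbf{90}, 127502 (2014).
\bibitem{review} R.~B.~Mann, S.~Murk, and D.~R.~Terno, Int.\ J.\ Mod.\ Phys.\ D \textbf{31}, 2230015 (2022).
\bibitem{bmmt} V.~Baccetti, R.~B.~Mann, S.~Murk, and D.~R.~Terno, Phys.\ Rev.\ D \textbf{99}, 124014 (2019).
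\bibitem{t20} D.~R.~Terno, Phys.\ Rev.\ D \textbf{101}, 124053 (2020); see Appendix A\,3 of arXiv:2003.12312.
\bibitem{mt21} S.~Murk and D.~R.~Terno, Phys.\ Rev.\ D \textbf{103}, 064082 (2021).
\bibitem{source} S.~Murk and D.~R.~Terno, \textit{Physical black holes in semiclassical gravity}, arXiv:2110.12761 (2021).
\bibitem{dsst} P.~K.~Dahal, F.~Simovic, I.~Soranidis, and D.~R.~Terno, arXiv:2303.15793 (2023).
\bibitem{t25} D.~R.~Terno, \textit{Apparent horizon as a membrane}, arXiv:2511.03959 (2025).
\bibitem{kv} P.~K.~Dahal and D.~R.~Terno, \textit{Kerr--Vaidya black holes}, arXiv:2008.13370 (2020).
\bibitem{he} S.~W.~Hawking and G.~F.~R.~Ellis, \textit{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), Sec.~9.2.
\bibitem{hv} D.~Hochberg and M.~Visser, Phys.\ Rev.\ Lett.\ \textbf{81}, 746 (1998).
\bibitem{av} G.~Abreu and M.~Visser, Phys.\ Rev.\ D \textbf{82}, 044027 (2010).
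\bibitem{bs} I.~Bengtsson and J.~M.~M.~Senovilla, Phys.\ Rev.\ D \textbf{83}, 044012 (2011).
\bibitem{bp} J.~M.~Bardeen and T.~Piran, Phys.\ Rep.\ \textbf{96}, 205 (1983).
\bibitem{bf} I.~Booth and S.~Fairhurst, Phys.\ Rev.\ D \textbf{75}, 084019 (2007).
\bibitem{ams} L.~Andersson, M.~Mars, and W.~Simon, Adv.\ Theor.\ Math.\ Phys.\ \textbf{12}, 853 (2008).
\bibitem{pw} L.~Nirenberg, Commun.\ Pure Appl.\ Math.\ \textbf{6}, 167 (1953); M.~H.~Protter and H.~F.~Weinberger, \textit{Maximum Principles in Differential Equations} (Springer, 1984), Chap.~3.
\bibitem{hu84} G.~Huisken, J.\ Differential Geom.\ \textbf{20}, 237 (1984).
\bibitem{rs} H.~Roesch and J.~Scheuer, \textit{Mean curvature flow in null hypersurfaces and the detection of MOTS}, arXiv:2103.16402 (2021).
\bibitem{hu90} G.~Huisken, J.\ Differential Geom.\ \textbf{31}, 285 (1990).
\bibitem{h68} S.~W.~Hawking, J.\ Math.\ Phys.\ \textbf{9}, 598 (1968).
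\bibitem{lieb} G.~M.~Lieberman, \textit{Second Order Parabolic Differential Equations} (World Scientific, 1996).
\bibitem{hay} S.~A.~Hayward, Class.\ Quantum Gravity \textbf{15}, 3147 (1998).
\bibitem{wh} H.~Whitney, Ann.\ Math.\ \textbf{62}, 374 (1955).
\bibitem{bde} V.~A.~Berezin, V.~I.~Dokuchaev, and Yu.~N.~Eroshenko, \textit{Vaidya spacetime in the diagonal coordinates}, arXiv:1704.06889 (2017).
\end{thebibliography}

\end{document}
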